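\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\TM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\NPpoly}{\mathsf{NP}/\mathsf{poly}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\title[Speed of convergence without periodic points]{Speed of convergence for the realization of an effective subshift without periodic points}
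\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When an effective subshift of dimension $d$ is realized by a sofic subshift of dimension $d+1$, the speed of convergence measures how thick a locally admissible slab must be for its central layer to contain only legal patterns of size $k$. Crumi\`ere, Sablik and Schraudner bounded it by the time $T$ needed to enumerate the forbidden patterns, provided that the subshift has a periodic point. We obtain the bound $T^{1/d}\log^{O(1)}T$ for every effective subshift. In fact $T$ can be replaced by the length of the enumerated list, plus the work space if $d=1$, and the exponent $1/d$ is then optimal. The absence of a periodic point costs at most a polylogarithmic factor, and sometimes more than a logarithmic one. Finally, a block gluing effective subshift has polynomial speed exactly when its language is in $\PSPACE\cap\NPpoly$ for $d=1$, and in $\NPpoly$ for $d\geq2$.
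\end{abstract}

\maketitle

\section*{Introduction}

A subshift of $\A^{\Z^d}$ is the set of configurations avoiding a given family of finite patterns. It is of finite type (an SFT) when the family can be taken finite, sofic when it is a letter-to-letter image of an SFT, and effective when a Turing machine can list the family. Hochman~\cite{Hoc} proved that every effective subshift of dimension $d$ is the restriction to $\Z^d$ of a sofic subshift of dimension $d+2$. Aubrun and Sablik~\cite{AS}, and Durand, Romashchenko and Shen~\cite{DRS}, showed that one extra dimension suffices.

Crumi\`ere, Sablik and Schraudner~\cite{CSS} (see also~\cite{SS}) introduced a quantitative form of this problem. The \emph{speed of convergence} $\varphi(k)$ of a realization is the thickness of the slab on which the local rules must hold in order to exclude all illegal patterns of size $k$ from its central layer. Suppose that a machine needs time $T(k)$ and work space $S(k)$ to list enough forbidden patterns to exclude them. For $d=1$, the speed of Hochman's construction is estimated in~\cite{CSS} as $ST$, and that of Aubrun and Sablik as $S2^S$. The efficient construction of that paper, \cite[Theorem~5.1]{CSS}, has speed $T$ in dimension $d+1$, but it requires a periodic point.

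In this article we remove the hypothesis and improve the bound. In Section~\ref{s:transfer} we show that if a subshift can be realized with speed $\varphi$ once a fixed point has been added to it, then the subshift itself can be realized with speed $\varphi\log^{2+\varepsilon}\varphi$. With two extra dimensions the speed becomes $(\varphi\log^{1+\varepsilon}\varphi)^{1/2}$.

In Section~\ref{s:upper} we prove the main result, Theorem~\ref{t:main}. Let the machine write cubic patterns, and let $\Lambda(k)$ be the total number of letters in the list, so that $\Lambda+S=O(T)$. Then every effective subshift is realized in dimension $d+1$ with speed
\[
(\Lambda+S)\log^{2+\varepsilon}(\Lambda+S)\quad\text{if }d=1,
\qquad\qquad
\Lambda^{1/d}\log^{O(1)}\Lambda\quad\text{if }d\geq2 .
\]
For $d=1$ the logarithm disappears when there is a periodic point. For $d\geq2$ the cost of the computation plays no role. We also bound the speed in terms of nondeterministic circuits for the language.

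Section~\ref{s:lower} contains lower bounds. The exponents $1$ and $1/d$ above are optimal. An entropy inequality for the period-doubling subshift shows that a logarithmic loss in Section~\ref{s:transfer} is unavoidable, and that with two extra dimensions our power of the logarithm is the right one. In Section~\ref{s:classes} we determine the speeds of block gluing subshifts up to a polynomial, and we state the two logarithmic gaps that remain.

Several tools come from elsewhere. Computing in a half-space above one distinguished layer is the idea behind \cite[Theorem~5.1]{CSS}. Our grid is a quantitative instance of the constructions of Robinson~\cite{Rob} and Mozes~\cite{Moz}. Processor arrays were brought into symbolic dynamics by Callard, Guillon, Paviet Salomon and Vanier~\cite{CGPV}, who use them to prove soficity. The lower bounds adapt an entropy argument from multilevel coding~\cite{ABELS,JML}, the resource-bounded incompressibility method of Destombes and Romashchenko~\cite{DR}, and a covering argument of Fortnow and Santhanam~\cite{FS}.

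\section{Definitions}

\subsection{Realizations and their speed}

Subshifts are non-empty. We write $\Lang_k(\Sigma)$ for the set of patterns of support $[0,k)^d$ appearing in $\Sigma\subset\A^{\Z^d}$, we put $\Lang(\Sigma)=\bigcup_k\Lang_k(\Sigma)$, and $\T_F$ is the subshift defined by the forbidden patterns $F$. In asymptotic bounds, $\log t$ means $\max(1,\log_2t)$.

A \emph{system} $X$ consists of a finite alphabet $\B$, a set of allowed pairs of neighbouring symbols in each coordinate direction, and a map $\pi:\B\to\A$. A pattern is \emph{admissible} if all its pairs of neighbours are allowed. For a system of dimension $d+c$ put
\[
X^{[n]}=\bigl\{\pi(z|_{\Z^d\times\{0\}}): z\text{ is admissible on }\Z^d\times[-n,n]^c\bigr\}.
\]

\begin{definition}
The system $X$ is a \emph{realization of $\Sigma$ in codimension $c$} if $\bigcap_nX^{[n]}=\Sigma$. Its \emph{speed} is
\[
\varphi_X(k)=\min\{n\geq1:\Lang_k(X^{[n]})=\Lang_k(\Sigma)\}.
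\]
It is \emph{vertical} if its rules force $\pi(z)$ to be constant in the last $c$ directions.
\end{definition}

The codimension is $1$ unless stated otherwise. Local rules of any finite range reduce to systems by a higher block recoding, which changes the speed by an additive constant. We use such rules freely, and our speed agrees with the speed of convergence as sofic of~\cite{CSS}. As in that paper, $\varphi\prec\psi$ means that $\varphi(k)\leq M\psi(k+r)$ for some constants $M$ and $r$.

The following form of the simulation theorem will be used only for subshifts of dimension at least two.

\begin{theorem}[\cite{AS,DRS}]\label{t:lift}
If $Y\subset\Gamma^{\Z^{d-1}}$ is effective, then the configurations of $\Gamma^{\Z^d}$ which repeat a point of $Y$ along one additional direction form a sofic subshift.
\end{theorem}

\subsection{Half-space presentations}

Let $U$ be a system of dimension $d+1$ with a distinguished set $\B_0\subset\B$. In this case $U^{[n]}$ denotes the set of $\pi(z|_{\Z^d\times\{0\}})$, where $z$ is admissible on $\Z^d\times[0,n)$ and its bottom symbols are in $\B_0$. We call $U$ a \emph{half-space presentation} of $\Sigma$ if $\bigcap_nU^{[n]}=\Sigma$, and we define $\varphi_U$ as before. Rules of finite range are again allowed, by recoding with blocks that extend upwards.

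Let $\Sigma^+$ be the union of $\Sigma$ and of the constant configuration on a new letter.

\begin{proposition}\label{p:half}
\begin{enumerate}
\item If $\Sigma$ or $\Sigma^+$ has a realization of speed $\varphi$, then $\Sigma$ has a half-space presentation of speed $O(\varphi)$.
\item If $\Sigma$ has a half-space presentation of speed $\varphi$, then $\Sigma^+$ has a realization of speed $O(\varphi)$. So does $\Sigma$ if it has a periodic point, that is, a point with finite orbit.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), fold the realization $X$: write the pair $(z_{(i,y)},z_{(i,-y)})$ at $(i,y)$, and let $\B_0$ consist of the pairs $(b,b)$ with $\pi(b)\in\A$. Then $U^{[n+1]}=X^{[n]}\cap\A^{\Z^d}$.

For (2), declare each horizontal layer low, ground or high. Above a low layer comes a low or ground layer, and above any other layer comes a high one. Ground and high layers obey the rules of $U$, and ground layers use $\B_0$. Each layer also carries a point of the given finite orbit, which is an SFT. The projection is that of $U$ on a ground layer and is the periodic point elsewhere. The central layer of an admissible slab $\Z^d\times[-n,n]$ thus projects into $U^{[n+1]}$ or into the finite orbit, and every point of $\Sigma$ and of the orbit is obtained.
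\end{proof}

\subsection{Cost of an enumeration}

Let $\TM$ be a multitape Turing machine which writes a list $F$ of cubic patterns on a write-only tape, each pattern in full, and let $\Sigma=\T_F$. For $d=1$ these are arbitrary words. By compactness there is a shortest initial part $F_k$ of the list such that $\Lang_k(\T_{F_k})=\Lang_k(\Sigma)$.

We denote by $T(k)$ and $S(k)$ the time and the work space used until $F_k$ has been written, and by $\Lambda(k)$ the total number of letters of $F_k$. All three are taken to be at least $1$. The function $T$ is the function $\mathrm{Dtime}^{\mathrm{enu}}_{\TM}$ of~\cite{CSS}, and $\Lambda+S=O(T)$.

\section{Realization without a periodic point}\label{s:transfer}

\begin{theorem}\label{t:transfer}
Let $\Sigma\subset\A^{\Z^d}$ have a half-space presentation of speed $\varphi$, and let $\varepsilon>0$. Then $\Sigma$ has
\begin{enumerate}
\item a vertical realization in codimension $1$ of speed $O(\varphi\log^{2+\varepsilon}\varphi)$;
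\item a vertical realization in codimension $2$ of speed $O\bigl((\varphi\log^{1+\varepsilon}\varphi)^{1/2}\bigr)$.
\end{enumerate}
\end{theorem}

We must repeat the first $2^j$ layers of the presentation with bounded gaps, for all $j$ simultaneously. A Robinson hierarchy would give the $j$-th task a set of rows of exponentially small density. We use a prefix code instead, which gives it a density close to $1/j$.

\subsection{A grid indexed by a prefix code}

Fix $\beta\geq3$ and put $\gamma=\beta^2$. Coordinates $(i,y)$ in the plane are taken relative to an \emph{origin}, which is a pair formed by a $\beta$-adic and a $\gamma$-adic integer. Write
\[
i=\sum_{t\geq0}i_t\beta^t,\qquad y=\sum_{t\geq0}(u_t+\beta v_t)\gamma^t,\qquad i_t,u_t,v_t\in[0,\beta),
\]
and call $\delta_t=(i_t,u_t+\beta v_t)$ the $t$-th \emph{digit} of the site.

A \emph{code of length $\ell$} is an integer $w=\sum_{t<\ell}w_t\beta^t$ with $w_0,\dots,w_{\ell-2}\in[1,\beta)$ and $w_{\ell-1}=0$. Its \emph{rank} is the number of codes $w'\leq w$ of length $\ell$. The rank takes every value from $1$ to $(\beta-1)^{\ell-1}$.

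Put $P=\beta^\ell$. The column $i$ has code $w$ if $i\equiv w\pmod P$. The row $y$ has code $w$ if $u_t=w_t$ for all $t<\ell$, and its \emph{phase} is then $v=\sum_{t<\ell}v_t\beta^t$. A row or column has at most one code. Exactly $P$ out of any $P^2$ consecutive rows have code $w$, and from one of them to the next the phase increases by $1$ modulo $P$.

We put three \emph{marks} on a row of code $w$ and phase $v$. Its site of abscissa $i$ is
\begin{itemize}
\item a \emph{node} if $i\equiv w\pmod P$;
\item a \emph{reader} if $i\equiv v\pmod P$;
\item a \emph{counter} if $v$ is a code of length $\ell$ and $v\leq w$.
\end{itemize}

\begin{proposition}\label{p:grid}
There is a two-dimensional nearest-neighbour SFT $K$, whose symbols carry these three marks, with the following properties.
\begin{enumerate}
\item For some origin, every row has a code and some configuration of $K$ has exactly the marks defined above.
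\item Let $\ell\geq1$, and consider an admissible pattern on a rectangle whose sides are infinite or of length at least $8\gamma^{\ell+1}$. For some origin, the following holds at distance at least $2\gamma^{\ell+1}$ from the boundary: all marks are correct on the rows having a code of length $\ell$, and the node mark is correct on the columns having such a code.
\end{enumerate}
\end{proposition}

\begin{proof}
The marks are computed by a finite automaton, with initial state $\sigma_0$, which reads $\delta_0,\delta_1,\dots$. It records whether $i_t=u_t$ so far, whether $i_t=v_t$ so far, and the finite information needed for the counter mark. At the first $t$ with $u_t=0$ it enters an absorbing state which gives the three marks.

Let $\Omega(\sigma)$ be the set of triples of marks reachable from the state $\sigma$, and let $Q$ be the finite set of maps $f$ on the states such that $f(\sigma)\in\Omega(\sigma)$ for all $\sigma$. For a digit $\delta$ put $f^\delta(\sigma)=f(\sigma\cdot\delta)$. Since $\Omega(\sigma\cdot\delta)\subset\Omega(\sigma)$, we have $f^\delta\in Q$.

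Each site of $K$ has a \emph{label} $(\xi,\eta,f)$ and a \emph{base label} $(\xi_0,\eta_0,f_0)$, both in $\Z/\beta^2\Z\times\Z/\gamma^2\Z\times Q$. It is \emph{row-visible} if $\gamma\nmid\eta$ and \emph{column-visible} if $\beta\nmid\xi$. The rules are as follows.

\step{Rule 0.} The pair $(\xi_0,\eta_0)$ increases by $(1,0)$ to the right and by $(0,1)$ upwards, and $f_0$ is constant on the resulting $\beta^2\times\gamma^2$ blocks. The marks are $f_0(\sigma_0\cdot\delta_0\delta_1)$, where $\delta_0,\delta_1$ are the digits of $(\xi_0,\eta_0)$. The label equals the base label unless $\beta\mid\xi_0$ and $\gamma\mid\eta_0$.

\step{Rule 1.} From a row-visible site to the next one in its row, $(\xi,\eta)$ increases by $(1,0)$, and $f$ is unchanged unless $\xi$ becomes $0$. From a column-visible site to the next one in its column, $(\xi,\eta)$ increases by $(0,1)$, and $f$ is unchanged unless $\eta$ becomes $0$.

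\step{Rule 2.} A \emph{row call} is a site with $\xi\equiv1\pmod\beta$, $\gamma\mid\eta$ and $\eta\neq0$. Between two row calls of a row there is a row-visible site. A \emph{column call} is a site with $\eta\equiv1\pmod\gamma$, $\beta\mid\xi$ and $\xi\ne0$. Between two column calls of a column there is a column-visible site.

\step{Rule 3.} If a site has label $(1,\gamma,f)$ and the next row-visible site to its right has label $(\xi,\eta,g)$, then $f=g^\delta$, where $\delta=(\lfloor\xi/\beta\rfloor,\lfloor\eta/\gamma\rfloor)$.

\smallskip
Rules 1--3 are checked by finite automata running along rows and columns, whose states we add to the alphabet.

Given an origin, the \emph{valuation} of the column $i$ is the largest $t$ with $\beta^t\mid i$, and that of the row $y$ is the largest $t$ with $\gamma^t\mid y$. The \emph{level} of a site is the smaller of its two valuations. A site of level $t$ is \emph{regular} if $(\xi,\eta)=(i/\beta^t,y/\gamma^t)$ modulo $(\beta^2,\gamma^2)$. A \emph{$t$-block} is a $\beta^t\times\gamma^t$ rectangle on which the digits $\delta_t,\delta_{t+1},\dots$ are constant.

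\begin{claim}
Property (1) holds.
\end{claim}

Choose the origin so that both coordinates of one site have the digits $0,1,0,1,\dots$. All sites then have the same digits from some point on. Hence all valuations are finite, and $u_t=0$ for infinitely many $t$. Give each $t$-block the map which sends $\sigma$ to the marks obtained by reading $\delta_t,\delta_{t+1},\dots$ from $\sigma$. If a block has map $f$, its sub-block in position $\delta$ has map $f^\delta$. Make every site regular, give a site of level $t$ the map of its $(t+2)$-block, and define base labels in the same way with $t=0$.

On a row of valuation $t$, the row-visible sites are the multiples of $\beta^t$. The row calls are the sites with $i\equiv\beta^{t-1}\pmod{\beta^t}$, and there are none if $t=0$. Columns are similar, and Rules 0--2 follow. A site with $(\xi,\eta)=(1,\gamma)$ has position $(\beta^{t-1},\gamma^t)$ in a $(t+1)$-block for some $t\geq1$, and it carries the map of that block. The next row-visible site has position $(\beta^t,\gamma^t)$ in the same block and has level $t$. This gives Rule~3.

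\smallskip
Now consider an admissible pattern on a rectangle $R$ as in (2). Put $R_1=R$, and obtain $R_{t+1}$ from $R_t$ by removing a margin of width $\gamma^t$.

\begin{claim}
For $1\leq t\leq\ell$ there is an origin for which all sites of $R_t$ of level less than $t$ are regular.
\end{claim}

For $t=1$ this is Rule 0. Assume it for some $t<\ell$, and take a row of valuation $t$. Its sites in $R_t$ with $\beta^t\nmid i$ are regular. So they are not row-visible, and those with $i\equiv\beta^{t-1}\pmod{\beta^t}$ are row calls. By Rule 2, every multiple of $\beta^t$ in this row is row-visible within $R_{t+1}$. In the same way, on a column of valuation $t$ the column-visible sites of $R_{t+1}$ are exactly the multiples of $\gamma^t$.

These visible sites are precisely the sites $(\beta^ta,\gamma^tb)$ of level $t$, and each such row meets each such column in one of them. By Rule 1 there is therefore a constant $(c_1,c_2)$ such that $(\xi,\eta)=(a+c_1,b+c_2)$ at all of them. Row-visibility gives $\gamma\nmid b+c_2$ whenever $\gamma\nmid b$. All residues of $b$ occur in $R_{t+1}$, so $\gamma\mid c_2$. Likewise $\beta\mid c_1$.

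Move the origin by $-(c_1\beta^t,c_2\gamma^t)\in\beta^{t+1}\Z\times\gamma^{t+1}\Z$. This makes the sites of level $t$ regular. It changes neither the sets of sites of levels $0,\dots,t$ nor the regularity of the lower levels. The claim follows.

\begin{claim}
Property (2) holds.
\end{claim}

Use the origin given for $t=\ell$. A site at distance at least $2\gamma^{\ell+1}$ from the boundary lies in an $(\ell+1)$-block contained in $R_\ell$. Inside this block, Rule 1 shows that for $t<\ell$ the sites of level $t$ of a $(t+2)$-block all carry the same map, which we call the map of that block. For $1\leq t<\ell$, Rule 3 shows that if a $(t+2)$-block has map $f$, then its sub-block in position $\delta$ has map $f^\delta$. By Rule 0 the marks of the site are thus
\[
f(\sigma_0\cdot\delta_0\cdots\delta_\ell)\in\Omega(\sigma_0\cdot\delta_0\cdots\delta_{\ell-1})
\]
for some $f\in Q$. If the row has a code of length at most $\ell$, the last set contains only the correct marks. If it does not, and the column has a code of length $\ell$, then $u_{\ell-1}\neq0=i_{\ell-1}$. In that case no element of the set has the node mark, as required.
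\end{proof}

\subsection{Construction in codimension one}

Let $U$ be the given half-space presentation. Choose $\beta$ so that $\theta=\log\beta/\log(\beta-1)$ is at most $1+\varepsilon/2$. For $j\geq1$, let $\ell(j)$ be the least $\ell$ with $(\beta-1)^{\ell-1}\geq j$. There is a code of length $\ell(j)$ and rank $j$, and
\begin{equation}\label{e:P}
P_j:=\beta^{\ell(j)}\leq\beta^2j^\theta,\qquad P_{j+1}\leq\beta P_j .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:transfer}(1)]
The system $X$ carries a configuration $x\in\A^{\Z^d}$, repeated vertically, onto which it projects. It also carries $K$ in the plane $(e_1,e_{d+1})$. This layer, and those introduced by the first two rules below, are constant in the directions $e_2,\dots,e_d$.

Consider a code $w$ of length $\ell$ and rank $j$, and put $P=\beta^\ell$ and $n=2^j$. Its nodes form a copy of $\Z^2$. The node $(a,b)$ is on the column $w+Pa$ and on the $b$-th row of code $w$, where the numbering is such that this row has phase $w+b$ modulo $P$. The segment between two consecutive nodes of a row or column can carry the symbols at its two ends. So we may impose local rules on these copies of $\Z^2$. Distinct codes use distinct rows and columns, so one finite alphabet serves all codes at once. The rules will not depend on $w$, and in stating them ``row'' and ``column'' refer to nodes.

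Each node \emph{reads} the letter of $x$ at the first reader situated at the node or to its right. For the node $(a,b)$ this reader has abscissa
\begin{equation}\label{e:read}
w+Pa+(b\bmod P).
\end{equation}
In particular a node is itself a reader exactly when $P\mid b$. A \emph{round} is a sequence of $P$ rows starting at such a row. It contains $j$ counter rows.

\step{Rule Wall.} Some columns are declared \emph{walls}. Each node of a counter row carries a bit. In each round, the $j$ bits of a column form an integer modulo $2^j$. This integer increases by one from a column to the next, and it vanishes exactly on the walls. The carry and the test for zero run upwards through the round.

Thus walls occur every $n$ columns. A \emph{chamber} is a sequence of $n$ columns starting at a wall.

\step{Rule Active.} In each row, each chamber has exactly one \emph{active} node, and the wall nodes are all active or all inactive. The node $(a,b)$ has the same status as $(a-1,b-1)$ if $P\mid b$, and as $(a,b-1)$ otherwise.

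Thus the walls are active in one round out of $n$. A \emph{band} is a sequence of $n$ rounds starting with such a round, and a \emph{box} is the intersection of a band and a chamber. Give a box the coordinates $(a,b)\in[0,n)\times[0,nP)$. Its active nodes are the nodes $(\lfloor b/P\rfloor,b)$.

\step{Rule Simul.} Every node carries a symbol of $U$. Inside a box, the symbols at $(a,b)$ and $(a+1,b)$ form an allowed pair of $U$ for the direction $e_{d+1}$. Those at $(a,b)$ and $(a,b+1)$ form an allowed pair for $e_1$. Nodes differing by $e_r$, with $2\leq r\leq d$, form an allowed pair for $e_r$. The symbol at $(0,b)$ is in $\B_0$ and projects to the letter read by the active node of row $b$ of the box.

\step{Rule Link.} Each column of a box carries copies of its top and bottom symbols. For two consecutive active nodes of a row, the top symbol of the column of the first and the bottom symbol of the column of the second form an allowed pair for $e_1$.

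\smallskip
Let the wall of a box have abscissa $I$, and let its node $(a,b)$ represent the site of abscissa $I+b$ and height $a$ of the half-space, the other coordinates being unchanged. By~\eqref{e:read}, the active node of row $b$ reads $x$ at abscissa $I+b$. The wall of the next box has abscissa $I+nP$, and Rule Link checks the pairs between the abscissas $I+nP-1$ and $I+nP$ at every height $a$. Therefore the valid fillings of a band correspond exactly to the admissible patterns of $U$ on $\Z^d\times[0,n)$ whose bottom layer is in $\B_0$ and projects to $x$.

If $x\in\Sigma$, we can thus fill all bands of all codes over the configuration of Proposition~\ref{p:grid}(1). Hence $\Sigma\subset X^{[h]}$ for every $h$.

Conversely, take the code of length $\ell(j)$ and rank $j$, and put $h=4\gamma2^jP_j^2$. A round occupies $P_j^2=\gamma^{\ell(j)}$ layers. In an admissible slab $\Z^d\times[-h,h]$, the region given by Proposition~\ref{p:grid}(2) therefore contains $2n+2$ complete rounds, and so a complete band. It follows that
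\[
X^{[h]}\subset U^{[2^j]},\qquad h=O(2^jj^{2\theta}).
\]
We conclude by taking the least $j\geq1$ with $2^j\geq\varphi(k)$.
\end{proof}

\subsection{Construction in codimension two}

\begin{proof}[Proof of Theorem~\ref{t:transfer}(2)]
Now $K$ is placed in the plane $(e_{d+1},e_{d+2})$ and is constant along $\Z^d$, while $x$ is constant in this plane. Keep Rule Wall. Keep also Rule Active, except that active nodes now move one column to the right at every row. A band starts at each row where the walls are active, so a box has $n\times n$ nodes.

In each box, run through the rows alternately from left to right and from right to left, between the first and the last node, visiting \emph{all} the sites of the plane on these segments. The end of one segment communicates with the start of the next along their common column. We obtain a path of $n((n-1)P+1)\geq n^2P/2$ sites. All these paths, for all codes, are disjoint.

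Put a symbol of $U$ on each site of each path. Impose the vertical rule of $U$ along the path and its horizontal rules along $\Z^d$. Require the first symbol to be in $\B_0$ and to project to the letter of $x$. Every $x\in\Sigma$ admits such a filling.

For the code of length $\ell(j)$ and rank $j$, boxes, rounds and the margin of Proposition~\ref{p:grid}(2) have size $O(2^jP_j+P_j^2)=O(2^jP_j)$. So for some $h=O(2^jP_j)$, any admissible pattern on $\Z^d\times[-h,h]^2$ contains a complete box, and $X^{[h]}\subset U^{[4^jP_j/2]}$. Take the least $j\geq1$ with $4^jP_j/2\geq\varphi(k)$. By~\eqref{e:P},
\[
h^2=O(4^jP_j\cdot P_j)=O\bigl(\varphi(k)\log^\theta\varphi(k)\bigr).\qedhere
\]
\end{proof}

\section{Upper bounds for the speed of convergence}\label{s:upper}

\subsection{Verifiers with advice}

In this section $m\geq2$ ranges over the powers of two. An \emph{advice} is a pattern $\alpha\in\Gamma^{[0,m)^d}$ over a fixed alphabet $\Gamma$. Some advice patterns are declared \emph{legal}, subject to the following condition.
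\begin{itemize}
\item If $d=1$, legality is decidable in linear space.
\item If $d\geq2$, then $\alpha$ is legal when each slice $\alpha(t,\cdot)$, for $0\leq t<m$, belongs to a set $E_{m,t}\subset\Gamma^{[0,m)^{d-1}}$. The complements of these sets are recursively enumerable, uniformly in $m$ and $t$.
\end{itemize}

A \emph{verifier} is a nondeterministic cellular automaton on $[0,m)^d$, independent of $m$, whose boundary cells are marked. On an input $u\in\A^{[0,2m)^d}$, the cell $i$ initially holds $\alpha_i$ and the letters $u_{i+m\kappa}$ for $\kappa\in\{0,1\}^d$. The corner cell announces the end of the computation, at a time depending only on $m$. The verifier \emph{accepts} if in some run no cell enters a rejecting state. For finitely many $m$, we may always let a blank advice instruct it to accept everything.

\begin{proposition}\label{p:verifier}
Consider a verifier running in time at most $\tau(m)$, where $\tau(m)/m$ is non-decreasing and at least $1$. Suppose that for every $m$ some legal advice makes it accept all of $\Lang_{2m}(\Sigma)$. Then there are a half-space system $U$ and a constant $C$ such that
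\begin{enumerate}
\item $\Sigma\subset U^{[n]}$ for all $n$;
\item if $n\geq C\tau(m)$ and $x\in U^{[n]}$, then for all $i$ in some coset of $m\Z^d$ the pattern $x_{i+[0,2m)^d}$ is accepted with some legal advice.
\end{enumerate}
\end{proposition}

\begin{proof}
The configuration $x$ is repeated vertically. We divide the half-space into successive \emph{floors}, one for each $m=2,4,8,\dots$.

\step{Floors.} In each horizontal direction a floor has walls at distance $m$ from one another, which cut its layers into blocks. The walls of the first floor have period $2$, and each later floor keeps every second wall of the preceding one. A floor starts with $m$ \emph{loading layers}, numbered $t=0,\dots,m-1$. They are counted by moving copies of the walls, which advance by one site per layer until they meet the walls again. For each $\kappa\in\{0,1\}^d$, a copy of $x$ is shifted by $\kappa$ at every layer, so that it shows $x_{i+m\kappa}$ at the site $i$ when loading ends.

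The remaining layers of the floor contain, above each block, a run of the verifier without rejecting states. The next floor starts when the corner cells announce the end. The floors up to $m$ have total height $O(\tau(m))$. It remains to supply a legal advice.

\step{Advice for $d=1$.} The loading row $t$ carries a constant symbol $\alpha_t$. We use the $m$ loading rows as the tape of a machine deciding legality, with time running horizontally. A counter with $m$ digits, in a sufficiently large fixed base, is incremented at each column. Whenever it vanishes, the machine is restarted on $\alpha$. The machine halts between two restarts, and we forbid its rejecting state. Since rows are infinite, exactly the legal advice words are possible.

\step{Advice for $d\geq2$.} Each loading layer carries a $\Gamma$-configuration which is constant in the direction $e_1$. With the walls and moving walls of the directions $e_2,\dots,e_d$, it defines a configuration of dimension $d-1$. In the latter, forbid every complete block of side $m$ whose moving walls are at distance $t$ from its walls and whose content is not in $E_{m,t}$. This defines a single effective subshift, independent of the floor. By Theorem~\ref{t:lift} it is enforced by local rules inside each loading layer.

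A further track is vertically constant throughout the loading layers. It agrees with the $\Gamma$-configuration on the moving walls of the direction $e_1$. In every block its slice number $t$ is therefore in $E_{m,t}$, and we use this track as the advice. Any legal advice can be placed in all blocks simultaneously.

Both assertions follow.
\end{proof}

\subsection{Speed and length of the list}

\begin{theorem}\label{t:main}
Let $\Sigma\subset\A^{\Z^d}$ be any effective subshift, let $\Lambda$ and $S$ be associated with an enumeration of its forbidden patterns, and let $\varepsilon>0$.
\begin{enumerate}
\item If $d=1$, then $\Sigma$ has a vertical realization of speed $O\bigl((\Lambda+S)\log^{2+\varepsilon}(\Lambda+S)\bigr)$. If it has a periodic point, it has a realization of speed $O(\Lambda+S)$.
\item If $d\geq2$, then $\Sigma$ has a vertical realization of speed $O(\Lambda^{1/d}\log^{C}\Lambda)$ for some constant $C$.
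\end{enumerate}
In particular, $\Sigma$ is always realized in dimension $d+1$ with speed $O(T^{1/d}\log^{C}T)$ for some constant $C$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:transfer} and Proposition~\ref{p:half}, it is enough to find half-space presentations of speed $O(\Lambda+S)$ and $O(\Lambda^{1/d}\log^{O(1)}\Lambda)$ respectively.

In both cases there is one legal advice for each $m$, and it describes an initial part $F(m)$ of the list. The verifier accepts every input containing no pattern of $F(m)$, and it rejects if such a pattern occurs with its first corner in $[0,m)^d$. Proposition~\ref{p:verifier} then gives $\Sigma\subset U^{[n]}\subset\T_{F(m)}$ for $n\geq C\tau(m)$. Hence $\varphi_U(k)=O(\tau(m))$ as soon as $F_k\subset F(m)$.

\step{The case $d=1$.} The advice is $\diamond w_1\diamond w_2\diamond\cdots\diamond w_r\diamond$, padded to length $m$ with the new symbol $\diamond$. Here $w_1,\dots,w_r$ are the words that $\TM$ completes before its work space exceeds $m$ or the list ceases to fit. This word is computable in space $O(m)$, using a step counter to detect loops. We have $F_k\subset F(m)$ when $m\geq\max(S(k),2\Lambda(k)+1)$.

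Using a constant number of steps per unit of time, the verifier feeds $u_0,\dots,u_{2m-1}$ into cell $0$ and moves them to the right, so that cell $t$ sees $u_i$ at time $i+t$. At that time, cell $t$ is flagged if $\alpha_t=u_i$ and either $\alpha_{t-1}=\diamond$ or cell $t-1$ was flagged at time $i+t-2$. The verifier rejects when a flagged cell is followed by $\diamond$. This detects exactly the occurrences of the listed words, in time $\tau(m)=O(m)$.

\step{The case $d\geq2$.} Let $\lambda$ be a power of two of order $\log^2m$, and put $b=m/\lambda$. Cut $[0,m)^d$ into $b^d$ cubes of side $\lambda$. Each cube acts as a processor, which has room for $O(\log^2m)$ bits in addition to its input letters. A polynomial-time operation on these data, or an exchange with a neighbouring processor, takes $\lambda^{O(1)}$ steps. Identical clocks keep the processors synchronized.

We use two classical facts about a $d$-dimensional mesh of $b^d$ processors. In $b\log^{O(1)}b$ operations it can sort $O(b^d)$ records~\cite{TK}, and it can answer $O(b^d)$ simultaneous look-ups in a table of $O(b^d)$ keyed records~\cite{NS}. Call either procedure a \emph{pass}. Our records have $O(\log m)$ bits.

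Let $F(m)$ be the longest initial part of the list having at most $b^d$ letters. This is a computable function of $m$: if $F$ is infinite one runs $\TM$ until the bound is exceeded, and the finite case is trivial. The advice marks and numbers the processors. It gives each of them at most one letter of $F(m)$, together with the number and size of its pattern and its position there.

Call \emph{prefix} the restriction of a pattern of $F(m)$ to a cube $[0,l)^d$. A prefix is \emph{bad} if its restriction to some $[0,l')^d$, with $l'\leq l$, belongs to $F(m)$. The advice also indicates which prefixes are bad.

The verifier treats the $\lambda^d$ positions $i\in b\Z^d\cap[0,m)^d$ one after another. For each of them it does the following.
\begin{enumerate}
\item[(a)] It distributes the \emph{text} $u_{i+[0,2b)^d}$ over the mesh, with $2^d$ letters per processor. This takes $O(\lambda^d)$ passes, each processor offering one of its input letters in each pass.
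\item[(b)] For $r=0,\dots,\log_2b$, it names all cubes of side $2^r$ in the text and in the patterns, so that two cubes have the same name exactly when they have the same content. This is the doubling method of~\cite{KMR}. A cube is described by the names of its $2^d$ sub-cubes, and it receives as its name the first address having that description. Each $r$ takes $O(1)$ passes.
\item[(c)] A cube of side $l\in[2^r,2^{r+1})$ is now identified by a key, formed by $l$ and the names of its $2^d$ corner cubes of side $2^r$. The verifier builds the table of the keys of all prefixes, of which there are at most $b^d$.
\item[(d)] For a position in $i+[0,b)^d$, the values $l\leq b$ for which the cube of side $l$ at this position is a prefix form an initial interval. The verifier finds the largest one by binary search, for all positions at once, in $\log^{O(1)}m$ passes. It rejects if one of the prefixes found is bad.
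\end{enumerate}
A pattern of $F(m)$ occurs at a position exactly when the largest prefix occurring there is bad, so the verifier is correct. It makes $\log^{O(1)}m$ passes in all, whence $\tau(m)=m\log^{O(1)}m$. Finally $F_k\subset F(m)$ when $b^d\geq\Lambda(k)$, and this holds for some $m=O(\Lambda(k)^{1/d}\log^2\Lambda(k))$.
\end{proof}

\subsection{Speed and size of circuits}

A list may be exponentially long even when the language is easy to recognize, and circuits then give a better bound. A \emph{nondeterministic circuit} accepts a pattern, coded in binary, if some value of its auxiliary inputs makes it output $1$. Call $s:\N\to\N$ a \emph{scale} if it is increasing, $s(k)>k$, and $s(k)$ is computable in space $s(k)^{O(1)}$. Consider the following conditions.
\begin{itemize}
\item[$(\mathrm C_s)$] For every $k$, some nondeterministic circuit of size $s(k)^{O(1)}$ accepts exactly $\Lang_k(\Sigma)$.
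\item[$(\mathrm S_s)$] Membership in $\Lang_k(\Sigma)$ is decidable in space $s(k)^{O(1)}$.
\end{itemize}
No computability of the circuits is assumed.

\begin{theorem}\label{t:circuit}
Let $s$ be a scale and let $\Sigma\subset\A^{\Z^d}$ be effective. Assume $(\mathrm C_s)$, and assume also $(\mathrm S_s)$ if $d=1$. Then $\Sigma$ has a vertical realization of speed $s^{O(1)}$.
\end{theorem}

\begin{proof}
Replacing $s$ by a power, we may assume that the circuits have descriptions of length at most $s(k)$, including $k$ in unary, and that the space bounds are $O(s(k))$. Let $k(m)$ be the largest $k$ with $s(k)\leq m$. It is computable in space $O(m)$.

A legal advice is a description, padded to length $m$, of any nondeterministic circuit on patterns of side $k(m)$ which accepts \emph{only} patterns of $\Lang(\Sigma)$. If $d=1$, this is decidable in linear space by trying all inputs and using $(\mathrm S_s)$. If $d\geq2$, we write the description on one line of the slice $t=0$ and leave the rest blank. Illegality is then recursively enumerable, because the complement of the language of an effective subshift is.

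The verifier visits the positions of $[0,m)^d$ in turn. At each of them it guesses the auxiliary inputs and checks that the circuit accepts the pattern of side $k(m)$ found there. This takes time $m^{O(1)}$. By $(\mathrm C_s)$, some legal advice makes it accept all of $\Lang_{2m}(\Sigma)$. With any legal advice, all the patterns that it checks successfully are in $\Lang(\Sigma)$. Proposition~\ref{p:verifier}, applied with the least $m\geq s(k)$, gives a half-space presentation of speed $s^{O(1)}$. We conclude by Theorem~\ref{t:transfer}.
\end{proof}

\section{Lower bounds for the speed of convergence}\label{s:lower}

The realizations considered in this section need not be vertical.

\subsection{An entropy lower bound}

The \emph{period-doubling subshift} $\Sigma_{\mathrm{pd}}$ consists of the $x\in\{0,1\}^\Z$ for which there is a $2$-adic integer $\omega$ such that $x_i\equiv\val_2(i-\omega)\pmod2$ for all $i\neq\omega$.

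The restriction of $x$ to any interval of length $2^{j+1}$ determines $\omega$ modulo $2^j$. Indeed, if $\val_2(\omega-\omega')=v<j$, the interval contains an $i$ with $\val_2(i-\omega)=v+1$, and then $\val_2(i-\omega')=v$. In particular $\omega$ is a continuous function of $x$.

\begin{theorem}\label{t:entropy}
The subshift $\Sigma_{\mathrm{pd}}$ has a half-space presentation of speed $O(\log k)$. However, every realization $X$ of $\Sigma_{\mathrm{pd}}$ in codimension $c$, with alphabet $\B$, satisfies
\[
\sum_{j\geq1}\frac1{\bigl(2\varphi_X(2^{j+2})+1\bigr)^c}\leq\log_2\card\B .
\]
\end{theorem}

\begin{proof}
For the presentation, mark all sites of row $0$, and let row $t+1$ keep every second mark of row $t$. Require $x_i\equiv t\pmod 2$ when $i$ is marked in row $t$ but not in row $t+1$. The rows $0,\dots,n$ force the defining formula outside one class modulo $2^n$. A word of length $2^n$ meets this class once, and taking $\omega$ to be that position shows that the word is in the language.

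Now let $X$ be a realization. Let $\mu$ be a shift-invariant probability measure on its admissible configurations $z\in\B^{\Z\times\Z^c}$. Each line $\Z\times\{y\}$ projects to a point of $\Sigma_{\mathrm{pd}}$, with parameter $\omega_y$. Let $\cF_j$ be the $\sigma$-algebra generated by all the variables $\omega_y\bmod2^j$, and put
\[
H_j(m)=m^{-c}\,H_\mu\bigl(z|_{\{0\}\times[1,m]^c}\bigm|\cF_j\bigr).
\]
Since $\cF_j$ is shift-invariant, $H_j$ is non-increasing. Indeed, the entropy per symbol of the first $m$ terms of a stationary process is non-increasing in $m$, also after such a conditioning, and we apply this in each of the $c$ directions in turn.

Put $n_j=\varphi_X(2^{j+2})$ and $m_j=2n_j+1$. The pattern $Z=z|_{\{0\}\times[-n_j,n_j]^c}$ determines $W=\omega_0\bmod2^j$. To see this, take two configurations sharing $Z$, and glue the left half of one to the right half of the other inside $\Z\times[-n_j,n_j]^c$. The central word on $[-2^{j+1},2^{j+1})$ is in the language, and each of its halves determines the parameter modulo $2^j$.

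The horizontal shift by $2^{j-1}$ preserves $\mu$, fixes every set of $\cF_{j-1}$, and changes $W$ into $W+2^{j-1}$. Hence $H_\mu(W\mid\cF_{j-1})=1$. Since $W$ is $\cF_j$-measurable,
\[
H_\mu(Z\mid\cF_{j-1})=1+H_\mu(Z\mid W,\cF_{j-1})\geq1+H_\mu(Z\mid\cF_j).
\]
As $m_j\leq m_{j+1}$, we obtain
\[
H_{j-1}(m_j)\geq m_j^{-c}+H_j(m_j)\geq m_j^{-c}+H_j(m_{j+1}).
\]
Summing over $j$ and using $H_0(m_1)\leq\log_2\card\B$ proves the inequality.
\end{proof}

Since $\sum_j1/(j\log j)$ diverges, we get the following.

\begin{corollary}\label{c:price}
The subshift $\Sigma_{\mathrm{pd}}^+$ has a realization of speed $O(\log k)$, but $\Sigma_{\mathrm{pd}}$ has no realization in codimension $c$ of speed $\prec(\log k\,\log\log k)^{1/c}$. Thus the two bounds of Theorem~\ref{t:transfer} cannot be replaced by $\varphi\log\varphi$ and $(\varphi\log\varphi)^{1/2}$.
\end{corollary}

\subsection{Counting lower bounds}

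Let $X$ be a system of dimension $d+1$. The \emph{lateral boundary} of the box $R(N,n)=[-1,N]^d\times[-n,n]$ consists of its sites having one of their first $d$ coordinates equal to $-1$ or $N$. It has $O(N^{d-1}n)$ sites. For a pattern $\partial$ on this boundary, let $D_k(\partial)$ be the set of patterns of side $k$ which occur in the projection of the central layer of some admissible filling of the box extending $\partial$.

Suppose that $X$ realizes $\Sigma$ and that $\partial$ extends to an admissible configuration. Any filling can then be pasted into the slab $\Z^d\times[-n,n]$ of this configuration. Consequently
\begin{equation}\label{e:paste}
D_k(\partial)\subset\Lang_k(\Sigma)\qquad\text{if }n\geq\varphi_X(k).
\end{equation}

\begin{theorem}\label{t:optimal}
For every $d\geq1$ there is an effective subshift of dimension $d$, containing a fixed point, such that every realization $X$ satisfies
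\[
\varphi_X(k+2)\geq2^{k^d/d}/k^d\qquad\text{for all large }k.
\]
It has an enumeration for which $\Lambda(k+2)$, and also $S(k+2)$ if $d=1$, are $O(k^{O(1)}2^{k^d})$. Hence the exponents $1$ and $1/d$ in parts (1) and (2) of Theorem~\ref{t:main} cannot be lowered.
\end{theorem}

\begin{proof}
Take $\A=\{0,1,\$,\#\}$. For $u\in\{0,1\}^{[0,k)^d}$, let $\widehat u$ be the cube of side $k+2$ obtained by surrounding $u$ with the letter $\$$. Put
\[
N=(k+3)\lceil2^{k^d/d}\rceil,\qquad n=\lceil2^{k^d/d}/k^d\rceil .
\]
Consider all systems having at most $k$ symbols and a description of at most $k$ bits. For each of them, and each pattern $\partial$ on the lateral boundary of $R(N,n)$, form the set $\{u:\widehat u\in D_{k+2}(\partial)\}$. The boundary has $O(2^{k^d}/k)$ sites, so there are $2^{o(2^{k^d})}$ such sets. Let $G_k$ be the first subset of $\{0,1\}^{[0,k)^d}$ different from all of them. For the finitely many $k$ for which there is none, let $G_k$ be the whole set.

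Define $\Sigma$ by listing, for increasing $k$, the cubes $\widehat u$ with $u\notin G_k$. A cube containing no listed pattern extends to a point of $\Sigma$ by the letter $\#$. This gives the fixed point and the bound on $\Lambda$.

If $d=1$, the candidates for $G_k$ and the boundaries take $O(2^k)$ bits. The test $\widehat u\in D_{k+2}(\partial)$ asks for a path of length $O(N)$ in a graph whose vertices have $O(2^k)$ bits. Savitch's midpoint recursion~\cite{Sav} has depth $O(k)$ here, which gives the bound on $S$.

Let $X$ realize $\Sigma$, let $k$ be large, and suppose that $\varphi_X(k+2)\leq n$. Place all the cubes $\widehat u$ with $u\in G_k$ in $[0,N)^d$, separated by $\#$, and fill the rest of $\Z^d$ with $\#$. This is a point of $\Sigma$. Lift it to an admissible configuration, and let $\partial$ be the restriction of the lift to the lateral boundary. The set $\{u:\widehat u\in D_{k+2}(\partial)\}$ contains $G_k$ by construction, and it is contained in $G_k$ by~\eqref{e:paste}. This contradicts the choice of $G_k$.

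The last assertion holds also in the sense of $\prec$, since $(k+r)^d=(1+o(1))k^d$.
\end{proof}

A subshift is \emph{block gluing}~\cite{BPS} if there is a $g$ such that any two rectangular patterns appearing in it, placed at distance more than $g$, appear together in one of its points. By induction and compactness, any family of patterns of $\Lang_k(\Sigma)$ can then be placed at the positions of $(k+g)\Z^d$.

\begin{theorem}\label{t:FS}
Let $X$ be a realization of a block gluing subshift $\Sigma$. Then $\Lang_k(\Sigma)$ is accepted by a nondeterministic circuit of size $(k+\varphi_X(k))^{O(1)}$.
\end{theorem}

\begin{proof}
We follow the covering argument of~\cite{FS}. Put $q=k+g$ and $n=\varphi_X(k)$. The lateral boundary of $R(Mq,n)$ has $O((Mq)^{d-1}n)$ sites. We can therefore choose $M=O(q^{d-1}n)$ so that it carries at most $2^t$ patterns, where $t=M^d$. Call such a pattern \emph{extendable} if it extends to an admissible configuration.

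Let $E\subset\Lang_k(\Sigma)$ be non-empty. Place each tuple of $E^t$ at the $t$ positions of $q\Z^d\cap[0,Mq)^d$, extend it to a point of $\Sigma$, and lift this point. This assigns an extendable boundary to each tuple. Some boundary $\partial$ is assigned to at least $(\card E/2)^t$ tuples. All of them lie in $(E\cap D_k(\partial))^t$, so $D_k(\partial)$ contains at least half of $E$.

Start from $E=\Lang_k(\Sigma)$ and repeat with the patterns not yet covered. We obtain $O(k^d)$ extendable boundaries whose sets $D_k(\partial)$ cover $\Lang_k(\Sigma)$. By~\eqref{e:paste}, their union is exactly $\Lang_k(\Sigma)$. The circuit guesses a filling of the box. It checks that the filling is admissible, that its boundary is one of those selected, and that the input occurs in its central layer.
\end{proof}

\section{Some classes of speed of convergence}\label{s:classes}

For block gluing subshifts, the upper and lower bounds meet up to a polynomial.

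\begin{theorem}\label{t:class}
Let $\Sigma\subset\A^{\Z^d}$ be effective and block gluing, and let $s$ be a scale. Then $\Sigma$ has a realization of speed $s^{O(1)}$ if and only if it satisfies $(\mathrm C_s)$ and, when $d=1$, also $(\mathrm S_s)$. In particular, $\Sigma$ has a realization of polynomial speed if and only if
\[
\Lang(\Sigma)\in\PSPACE\cap\NPpoly\quad(d=1),\qquad\qquad\Lang(\Sigma)\in\NPpoly\quad(d\geq2).
\]
\end{theorem}

\begin{proof}
By Theorems~\ref{t:circuit} and~\ref{t:FS}, only the necessity of $(\mathrm S_s)$ remains, and we argue as in \cite[Theorem~6.2]{CSS}. Take a realization $X$ and $n=s(k)^C\geq\varphi_X(k)$, and consider the graph of allowed successions of admissible columns of height $2n+1$. A word is in $\Lang_k(\Sigma)$ exactly when it is the central projection of a path which can be extended by $(\card\B)^{2n+1}$ steps on both sides. This is decidable in nondeterministic space $O(n)$, hence in deterministic space $O(n^2)$ by~\cite{Sav}.
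\end{proof}

\begin{example}
For $d\geq2$, every effective subshift has a realization of speed $2^{O(k^d)}$, even if its language is undecidable. Indeed $(\mathrm C_s)$ always holds for $s(k)=2^{k^d}$, so Theorem~\ref{t:circuit} applies. By Theorem~\ref{t:optimal}, this bound cannot be replaced by $2^{o(k^d)}$. In dimension one there is no computable bound valid for all effective subshifts \cite[Example~7.7]{CSS}.
\end{example}

\begin{example}
Let $L\subset\{0,1\}^*$ be $\PSPACE$-complete. In $\{0,1,\$,\#\}^\Z$, forbid the words $\$u\$$ with $u\in\{0,1\}^*\setminus L$. This subshift is block gluing thanks to the letter $\#$, and its language is $\PSPACE$-complete. It therefore has polynomial speed if and only if $\PSPACE\subset\NPpoly$. The equality between speed and space complexity proposed without proof in \cite[Example~7.6]{CSS} would imply this inclusion.
\end{example}

Two logarithmic questions are left open. In codimension one, the power of the logarithm needed in Theorem~\ref{t:transfer} lies between $1$ and $2$, and we have not determined it. Also, Theorems~\ref{t:transfer} and~\ref{t:main} give speed $O(T)$ without a periodic point whenever the ambient dimension is at least three, but in the plane they give only $O(T\log^{2+\varepsilon}T)$. Corollary~\ref{c:price} shows that no general transfer from the periodic case can be free of loss. It does not exclude a direct construction of speed $O(T)$.

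\end{document}
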